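\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\phi}{\varphi}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\interior}{int}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the error bounds for saddlepoint maximum likelihood estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that we observe a sum of $n$ i.i.d.\ random vectors and estimate the model parameters by maximising the saddlepoint approximation to its likelihood.
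Goodman (2022) proved that the result is within $O(1/n^2)$ of the true maximum likelihood estimate when the sample mean identifies every parameter.
When some parameters do not affect the mean, the bounds are $O(1/n)$ for those parameters and $O(1/n^{3/2})$ or $O(1/n^2)$ for the rest.
We give a short, self-contained proof of all these bounds, for continuous and for integer-valued data, with the same uniformity and with fewer smoothness assumptions.

The proof interpolates linearly between a tilted characteristic function and a Gaussian one.
A single Taylor formula along this line bounds the error in the log-likelihood together with its first two derivatives.
Strong concavity then locates the maximisers and bounds the distance between them.
\end{abstract}

\section{Introduction}

Let $X$ be a random vector whose law depends on a parameter $\theta$, with likelihood $L(\theta;x)$ and cumulant generating function $K(s;\theta)=\log\E(e^{s\cdot X})$.
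The \emph{saddlepoint likelihood} is
\begin{equation}\label{SPA}
\hat L(\theta;x)=\frac{\exp\bigl(K(\hat s;\theta)-\hat s\cdot x\bigr)}{\sqrt{\det(2\pi K''(\hat s;\theta))}},
\qquad\text{where } K'(\hat s;\theta)=x
\end{equation}
and primes denote derivatives in $s$.
For a sum of $n$ i.i.d.\ terms, the estimate $L/\hat L=1+O(1/n)$ goes back to Daniels \cite{Daniels}.

Since $\hat L$ is often computable when $L$ is not, its maximiser is used in place of the maximum likelihood estimate (MLE).
Goodman \cite{Goodman} determined the resulting error.
His main result is the bound $O(1/n^2)$ for fully identifiable models \cite[Theorem~2]{Goodman}, together with its counterpart for partially identifiable models \cite[Theorem~6]{Goodman}.
Earlier, Ogden \cite{Ogden} had shown for general approximate likelihoods that the error in the estimate is controlled by the error in the score.
More recently, Oketch, Fewster \& Goodman have derived a computable approximation to the difference between the two estimates, justified under stronger smoothness assumptions \cite{OFG25}, and have implemented it in software \cite{OFG26}.

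The proof in \cite{Goodman} extends the exact likelihood equations to a continuously differentiable system in a real variable $\varepsilon$ that stands for $1/n$, and solves this system near $\varepsilon=0$.
Much of the work lies in constructing the extension.
In this paper $n$ remains an integer, and we estimate $L/\hat L-1$ directly in a $C^2$ norm.
No result of \cite{Goodman} is used, and neither is any local limit theorem or Edgeworth expansion.

\paragraph*{Outline of the paper}
Section~\ref{s:Results} states the results and compares the two proofs.
Section~\ref{s:Structure} writes $L/\hat L$ as a ratio of Fourier integrals.
Section~\ref{s:Proofs} proves the error bounds, and Section~\ref{s:Conclusion} concludes.
Two brief appendices check the smoothness of the saddlepoint and treat integer-valued data.

\section{Main results}\label{s:Results}

\subsection{Setup and notation}

All vectors, including gradients, are columns.
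Let $Y_\theta$ take values in $\R^d$, with $\theta$ ranging over an open subset of $\R^p$, and put
\[
M_0(s;\theta)=\E(e^{s\cdot Y_\theta}),\qquad K_0=\log M_0,\qquad
\mathcal S=\{(s,\theta)\colon s\in\R^d,\ M_0(s;\theta)<\infty\}.
\]
For $(s,\theta)\in\interior\mathcal S$ and $\phi\in\R^d$, the function $M_0(\,\cdot\,;\theta)$ is holomorphic near $s+\ii\phi$.
We evaluate $K_0$ only at real arguments.

Our standing assumptions are that, for some continuous $\delta,\gamma\colon\interior\mathcal S\to(0,\infty)$ and all $(s,\theta)\in\interior\mathcal S$, $\phi\in\R^d$,
\begin{align}
\abs{M_0(s+\ii\phi;\theta)}&\le M_0(s;\theta)\,\bigl(1+\delta(s,\theta)\abs{\phi}^2\bigr)^{-\delta(s,\theta)},
\label{Decay}\\
\abs{\partial_\theta^\alpha M_0(s+\ii\phi;\theta)}&\le\gamma(s,\theta)\,(1+\abs{\phi})^{\gamma(s,\theta)}
\qquad\text{for }\abs{\alpha}\le2.
\label{Growth}
\end{align}
Here $\alpha$ is a multi-index, and \eqref{Growth} includes the requirement that these derivatives exist and are jointly continuous.

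Condition \eqref{Decay} is the decay condition of \cite{Goodman}.
Condition \eqref{Growth} is implied by the growth condition there, which also covers derivatives in $s$ and mixed derivatives.
(For $\alpha=0$, continuity follows from that of the first derivatives, and the bound from $\abs{M_0(s+\ii\phi;\theta)}\le M_0(s;\theta)$.)

\subsection{The standard asymptotic regime}

As in \cite{Goodman}, $X_\theta$ is the sum of $n$ independent copies of $Y_\theta$, so that $K=nK_0$, and its observed value is always written $x=ny$.
The likelihood $L(\theta;x)$ is the continuous version of the density of $X_\theta$, which exists for large $n$ by \eqref{Decay}.
Let
\[
\mathcal Y^o=\{(\theta,K_0'(s;\theta))\colon(s,\theta)\in\interior\mathcal S\}.
\]
For $(\theta,y)\in\mathcal Y^o$, let $\hat s=\hat s(\theta,y)$ solve $K_0'(\hat s;\theta)=y$, and define
\[
\Lambda(\theta,y)=K_0(\hat s;\theta)-\hat s\cdot y,\qquad \Sigma(\theta,y)=K_0''(\hat s;\theta).
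\]
These functions do not depend on $n$, and \eqref{SPA} reads $\hat L=e^{n\Lambda}/\sqrt{\det(2\pi n\Sigma)}$.

We say that \emph{the MLEs are well defined} in an open set $U$ if each of $L(\,\cdot\,;x)$ and $\hat L(\,\cdot\,;x)$ has exactly one critical point in $U$ and attains its maximum over $U$ there.
In particular, each then has a unique local maximiser in $U$.
We denote these points by $\theta_*$ and $\hat\theta$, respectively.
A \emph{non-degenerate maximum} is a critical point with negative definite Hessian.

\subsection{The error bounds}

\subsubsection{Error in the log-likelihood and its derivatives}

The case $\abs{\alpha}=1$ of our first result is \cite[Theorem~1]{Goodman}.

\begin{theorem}[Log-likelihood error]\label{T:Log}
Assume \eqref{Decay}--\eqref{Growth} and let $Q\subset\mathcal Y^o$ be compact.
There are $n_0$ and $C$ such that, for $n\ge n_0$ and $(\theta,y)\in Q$, the likelihood is positive and twice continuously differentiable in $\theta$, and
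\[
\bigl|\partial_\theta^\alpha\bigl(\log L(\theta;x)-\log\hat L(\theta;x)\bigr)\bigr|\le C/n\qquad\text{for }\abs{\alpha}\le2.
\]
\end{theorem}

\subsubsection{The fully identifiable case}

The next statement is \cite[Theorem~2]{Goodman}.

\begin{theorem}[MLE error under full identifiability]\label{T:Full}
Assume \eqref{Decay}--\eqref{Growth}.
Let $(s_0,\theta_0)\in\interior\mathcal S$ and $y_0=K_0'(s_0;\theta_0)$.
Suppose that, at $(s_0,\theta_0)$, we have $\nabla_\theta K_0=0$ and the matrix
\[
H=\nabla_\theta^2K_0-\Bigl(\frac{\partial K_0'}{\partial\theta}\Bigr)^T(K_0'')^{-1}\frac{\partial K_0'}{\partial\theta}
\]
is negative definite.
Then there are $n_0$, $C$ and neighbourhoods $U$ of $\theta_0$ and $V$ of $y_0$ such that, for all $n\ge n_0$ and $y\in V$, the MLEs are well defined in $U$ and
\[
\abs{\hat\theta-\theta_*}\le C/n^2.
\]
\end{theorem}

\subsubsection{The partially identifiable case}

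Now let $\theta=(\omega,\nu)\in\R^{p_1}\times\R^{p_2}$, and suppose that the mean $K_0'(0;\theta)=\mu(\omega)$ depends only on $\omega$.
Fix $\theta_0=(\omega_0,\nu_0)$ with $(0,\theta_0)\in\interior\mathcal S$, write
\[
A(\theta)=K_0''(0;\theta),\qquad B(\omega)=\partial\mu/\partial\omega,
\]
and suppose that $B_0=B(\omega_0)$ has rank $p_1$.
Near $\theta_0$ we may then define
\[
N=(B^TA^{-1}B)^{-1},\qquad J=A^{-1}-A^{-1}BNB^TA^{-1}.
\]
Fix $\xi_0\in\R^d$.
Up to a constant, its log-likelihood in the normal model $\mathcal N(B_0w,A(\omega_0,\nu))$ is
\begin{equation}\label{Fdef}
F(w,\nu)=-\tfrac12(\xi_0-B_0w)^TA(\omega_0,\nu)^{-1}(\xi_0-B_0w)-\tfrac12\log\det A(\omega_0,\nu).
\end{equation}

\begin{theorem}[MLE error under partial identifiability]\label{T:Partial}
In this setting, assume \eqref{Decay}--\eqref{Growth} and suppose that $F$ has a non-degenerate maximum at $(w_0,\nu_0)$.
Then there are $n_0$, $C$ and neighbourhoods $U$ of $\theta_0$, $U'$ of $\omega_0$ and $V$ of $\xi_0$ such that the following hold whenever
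\[
y=\mu(\omega')+\xi/\sqrt n,\qquad n\ge n_0,\quad\omega'\in U',\quad\xi\in V.
\]
\begin{enumerate}
\item[(a)] The MLEs $\theta_*=(\omega_*,\nu_*)$ and $\hat\theta=(\hat\omega,\hat\nu)$ are well defined in $U$, and
\[
\abs{\hat\omega-\omega_*}\le C/n^{3/2},\qquad\abs{\hat\nu-\nu_*}\le C/n.
\]
\item[(b)] The first bound improves to $\abs{\hat\omega-\omega_*}\le C/n^2$ if, for all $\theta$ near $\theta_0$,
\begin{equation}\label{Orth}
B^TA^{-1}\frac{\partial A}{\partial\nu_j}J=0,\qquad j=1,\dots,p_2.
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem~6]{Goodman}, with the matrices in \eqref{Orth} defined as in the proof in \cite[Appendix~H]{Goodman}.
Part~(b) is proved there under additional smoothness assumptions, including a third derivative in $\theta$, which we do not need.

\subsubsection{The integer-valued case}

\begin{theorem}\label{T:Integer}
Let $X_\theta$ take values in $\Z^d$, and let $L(\theta;x)=\P(X_\theta=x)$ for $x\in\Z^d$.
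Theorems~\ref{T:Log}--\ref{T:Partial} remain true if \eqref{Decay} is replaced by
\begin{equation}\label{Lattice}
\abs{M_0(s+\ii\phi;\theta)}<M_0(s;\theta)\qquad\text{for }(s,\theta)\in\interior\mathcal S,\ \phi\in[-\pi,\pi]^d\setminus\{0\}.
\end{equation}
\end{theorem}

This is the corresponding part of \cite[Theorem~8]{Goodman}.

\subsection{Discussion}

\subsubsection{Comparison with the original proof}

The argument is simpler than that of \cite{Goodman} in three places.
\begin{itemize}
\item
The Fourier integral is analysed in \cite[Appendix~C]{Goodman} by means of a branch of $\log M_0$, a smooth cutoff, auxiliary integrals for each order of derivative, and two lemmas that interpolate sequences by differentiable functions.
All of these are replaced by the identity \eqref{Taylor}, estimated once in a submultiplicative norm.
\item
The estimates are constructed in \cite[Section~4.3 and Appendices~E and~H]{Goodman} by solving jointly for the saddlepoint and the parameter, using block elimination, and are compared by inverting an augmented system.
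We use one elementary fact about concave functions, Lemma~\ref{L:Concave}, for both purposes.
\item
For Theorem~\ref{T:Partial}(b), the construction in $\varepsilon$ is repeated in \cite[Appendix~H]{Goodman} with one more order of smoothness.
We use instead the meaning of \eqref{Orth}: it says that the generalised least squares matrix $NB^TA^{-1}$ does not depend on $\nu$.
No further Fourier analysis is required.
\end{itemize}

\subsubsection{Sources of the ingredients}

Tilting, and the cancellation of the $n^{-1/2}$ term by parity, are classical \cite{Daniels,Reid}.
Expanding an $n$th convolution power in powers of the difference from a Gaussian is Bergstr\"om's method \cite{Bergstrom}, and \eqref{Taylor} is the first-order case on the Fourier side, with an integral remainder.
Lemma~\ref{L:Concave} is a standard fact.
Its use here follows the principle of \cite[Lemma~1]{Ogden} and of the heuristic in \cite[Section~2.5.3]{Goodman}.
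From \cite{Goodman} we also take the factorisation \eqref{Inversion}, the rescaling of $\omega$, the use of concavity in $\omega$ to reach a fixed neighbourhood, and the truncation in Appendix~\ref{a:Integer}.

\section{Structure of the saddlepoint approximation}\label{s:Structure}

\subsection{Smoothness and derivatives}

Because $M_0$ is holomorphic in its first argument, derivatives in that argument need no separate hypothesis.
The following routine lemma is proved in Appendix~\ref{a:Smooth}.

\begin{lemma}\label{L:Smooth}
Assume \eqref{Growth} and either \eqref{Decay} or \eqref{Lattice}.
\begin{enumerate}
\item[(a)] Every derivative of $M_0(s+\ii\phi;\theta)$ that has order at most two in $\theta$ exists and is continuous.
It grows at most polynomially in $\phi$, uniformly for $(s,\theta)$ in compact subsets of $\interior\mathcal S$.
\item[(b)] The set $\mathcal Y^o$ is open, $\hat s$ is unique, $\Sigma$ is positive definite, and $\hat s,\Lambda,\Sigma$ are $C^2$ on $\mathcal Y^o$.
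\end{enumerate}
\end{lemma}

Differentiating $K_0'(\hat s;\theta)=y$ and the definition of $\Lambda$ gives
\begin{equation}\label{Derivs}
\frac{\partial\hat s}{\partial y}=\Sigma^{-1},\qquad
\frac{\partial\hat s}{\partial\theta}=-\Sigma^{-1}\frac{\partial K_0'}{\partial\theta},\qquad
\nabla_y\Lambda=-\hat s,\qquad
\nabla_\theta\Lambda=\nabla_\theta K_0,
\end{equation}
where the derivatives of $K_0$ are evaluated at $(\hat s;\theta)$.

\subsection{Tilting and a ratio of integrals}

For $(\theta,y)\in\mathcal Y^o$, define
\[
f(\phi)=e^{-\ii\phi\cdot y}\,\frac{M_0(\hat s+\ii\phi;\theta)}{M_0(\hat s;\theta)},\qquad
g(\phi)=\exp\bigl(-\tfrac12\phi^T\Sigma\phi\bigr).
\]
Reweight the law of $Y_\theta$ by $e^{\hat s\cdot Y_\theta}/M_0(\hat s;\theta)$.
Under the new law, $Y_\theta-y$ has characteristic function $f$, mean $0$ and covariance $\Sigma$.
Thus $f$ and $g$ agree to second order at $\phi=0$.

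Reweighting all $n$ summands multiplies the density of $X_\theta$ at $x$ by $e^{-n\Lambda}$.
Once $n$ is large enough for $f^n$ to be integrable, Fourier inversion and the Gaussian integral therefore give
\begin{equation}\label{Inversion}
L=\frac{e^{n\Lambda}}{(2\pi)^d}\int_{\R^d}f^n\,d\phi,\qquad
\hat L=\frac{e^{n\Lambda}}{(2\pi)^d}\int_{\R^d}g^n\,d\phi.
\end{equation}
Since $f(-\phi)=\overline{f(\phi)}$, only the real part of $f^n$ contributes.
Substituting $\phi=\psi/\sqrt n$, we obtain
\begin{equation}\label{Ratio}
\frac{L}{\hat L}-1=\sqrt{\det(\Sigma/2\pi)}\int_{\R^d}\Re(f^n-g^n)(\psi/\sqrt n)\,d\psi.
\end{equation}

\section{Proofs of Theorems~\ref{T:Log}--\ref{T:Partial}}\label{s:Proofs}

\subsection{Proof of Theorem~\ref{T:Log}}\label{ss:Log}

By a finite covering, we may assume that $Q$ is a closed ball.
For functions $h(\theta,y)$, set
\[
\norm{h}=\sum_{\abs{\alpha}\le2}\frac1{\alpha!}\sup_Q\abs{\partial_\theta^\alpha h}.
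\]
Leibniz's rule gives $\norm{h_1h_2}\le\norm{h_1}\norm{h_2}$.
We apply this norm with $\phi$ held fixed.
The symbol $P(\phi)$ stands for a bound $C(1+\abs{\phi})^C$, where $C$ may change between occurrences but depends only on $Q$ and the model.

Put $D=f-g$ and $f_t=g+tD$ for $0\le t\le1$.
Then
\begin{equation}\label{Orders}
\norm{f_t-1}\le\abs{\phi}^2P(\phi),\qquad
\norm{D}\le\abs{\phi}^3P(\phi),\qquad
\norm{\Re D}\le\abs{\phi}^4P(\phi).
\end{equation}
For $\abs{\phi}\ge1$, this is the polynomial growth supplied by Lemma~\ref{L:Smooth}.
For $\abs{\phi}\le1$, note that the Taylor expansions of $f_t-1$, $D$ and $\Re D$ at $\phi=0$ have no terms of degree below $2$, $3$ and $4$, respectively, the last because $\Re D$ is even.
This holds identically in $(\theta,y)$, so it also holds for the $\theta$-derivatives of these functions.
Taylor's theorem now gives \eqref{Orders}, with uniform constants by Lemma~\ref{L:Smooth}.

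Next, for some $c>0$, we have on $Q$
\begin{equation}\label{Envelope}
\abs{f_t}\le\rho(\phi):=(1+c\abs{\phi}^2)^{-c}.
\end{equation}
Indeed, if $c$ is small then $\abs{f}\le\rho$ by \eqref{Decay}, while $g\le e^{-c^2\abs{\phi}^2}\le\rho$; and $f_t$ is a convex combination of $f$ and $g$.
For first-order $\theta$-derivatives $\partial,\partial'$,
\[
\partial(f_t^k)=kf_t^{k-1}\partial f_t,\qquad
\partial\partial'(f_t^k)=kf_t^{k-1}\partial\partial'f_t+k(k-1)f_t^{k-2}\,\partial f_t\,\partial'f_t.
\]
So \eqref{Orders}--\eqref{Envelope} imply, for $n\ge8$ and $n-2\le k\le n$,
\begin{equation}\label{Powers}
\norm{f_t^k}\le(1+n\abs{\phi}^2)^2P(\phi)\,\rho(\phi)^{n-4}.
\end{equation}
This bound is integrable for large $n$.
The integrals in \eqref{Inversion}--\eqref{Ratio} are then $C^2$ in $\theta$ and may be differentiated under the integral sign.

Taylor's formula for the polynomial $t\mapsto f_t^n$ reads
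\begin{equation}\label{Taylor}
f^n-g^n=ng^{n-1}D+n(n-1)D^2\int_0^1(1-t)f_t^{n-2}\,dt.
\end{equation}
Take real parts, recalling that $g=f_0$ is real, and then norms.
By \eqref{Orders} and \eqref{Powers}, at $\phi=\psi/\sqrt n$,
\begin{align*}
\norm{\Re(f^n-g^n)}
&\le\bigl(n\abs{\phi}^4+n^2\abs{\phi}^6\bigr)(1+n\abs{\phi}^2)^2P(\phi)\,\rho(\phi)^{n-4}\\
&\le\frac1n\,P(\psi)\Bigl(1+\frac{c\abs{\psi}^2}{n}\Bigr)^{-cn/2}.
\end{align*}
The last factor decreases with $n$, and for a large fixed $n=n_0$ its product with $P(\psi)$ is integrable.
Hence \eqref{Ratio} gives $\norm{L/\hat L-1}=O(1/n)$.
For large $n$ it follows that $L/\hat L\ge\frac12$ on $Q$ and, by the chain rule, that $\norm{\log(L/\hat L)}=O(1/n)$.
\qed

\subsection{Proof of Theorem~\ref{T:Full}}

\begin{lemma}\label{L:Concave}
Let the $C^2$ function $G$ have a non-degenerate maximum at $a$.
There is $\kappa>0$ such that every sufficiently small open ball $W$ centred at $a$ has the following property.
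If $h$ is close enough to $G$ in $C^2(\overline W)$, then $h$ has exactly one critical point $a_h$ in $W$, this point maximises $h$ on $W$, and
\begin{equation}\label{Stability}
\kappa\abs{u-a_h}\le\abs{\nabla h(u)}\qquad\text{for all }u\in W.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\kappa$ so that $\nabla^2G\le-2\kappa I$ on a closed ball about $a$, and let $W$ be any smaller ball about $a$, of radius $r$.
If $h$ is close to $G$, then $\abs{\nabla h(a)}<\kappa r$ and $\nabla^2h\le-\kappa I$ on $\overline W$.
The latter gives
\[
(\nabla h(u)-\nabla h(v))\cdot(u-v)\le-\kappa\abs{u-v}^2\qquad\text{for }u,v\in\overline W.
\]
Taking $v=a$ shows that $\nabla h(u)\cdot(u-a)<0$ on $\partial W$, so the maximum of $h$ on $\overline W$ is attained at an interior point $a_h$.
Taking $v=a_h$ gives \eqref{Stability}, which also excludes other critical points.
\end{proof}

From now on, $\ell$ and $\hat\ell$ denote $\log L$ and $\log\hat L$ with the constant $\frac d2\log(2\pi n)$ added.
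Thus
\begin{equation}\label{Decomp}
\hat\ell=n\Lambda+b,\qquad\ell=\hat\ell+r_n,\qquad\text{where }b=-\tfrac12\log\det\Sigma.
\end{equation}
By Theorem~\ref{T:Log}, $r_n$ and its first two $\theta$-derivatives are $O(1/n)$ on compact subsets of $\mathcal Y^o$.

\begin{proof}[Proof of Theorem~\ref{T:Full}]
By \eqref{Derivs}, the function $G=\Lambda(\,\cdot\,,y_0)$ has gradient $0$ and Hessian $H$ at $\theta_0$.
By \eqref{Decomp}, both $\ell/n$ and $\hat\ell/n$ converge to $G$ in $C^2$ near $\theta_0$ as $(n,y)\to(\infty,y_0)$.
Lemma~\ref{L:Concave} therefore provides a ball $U$ in which the MLEs are well defined for all large $n$ and all $y$ near $y_0$.
Since $\nabla_\theta\hat\ell(\hat\theta)=0$, applying \eqref{Stability} with $h=\ell/n$ and $u=\hat\theta$ gives
\[
\kappa\abs{\hat\theta-\theta_*}\le\tfrac1n\abs{\nabla_\theta\ell(\hat\theta)}=\tfrac1n\abs{\nabla_\theta r_n(\hat\theta)}\le C/n^2.\qedhere
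\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:Partial}}

Put $y_0=\mu(\omega_0)$ and $z=y-\mu(\omega)$.
When $z=0$ we have $\hat s=0$, $\Lambda=0$ and $\Sigma=A$.
So, for $(\theta,y)$ near $(\theta_0,y_0)$, Taylor's formula in $y$ and \eqref{Derivs} give
\begin{equation}\label{Quadratic}
\Lambda=-\tfrac12z^TSz,\qquad S(\theta,y)=2\int_0^1(1-t)\,\Sigma(\theta,\mu(\omega)+tz)^{-1}\,dt.
\end{equation}
The symmetric matrix $S$ is $C^2$ by Lemma~\ref{L:Smooth}, and it equals $A^{-1}$ when $z=0$.
We work inside a compact convex neighbourhood of $(\theta_0,y_0)$ on which $S$ and $N$ are defined.
Limits are taken as $(n,\omega',\xi)\to(\infty,\omega_0,\xi_0)$, and ``eventually'' means for all large $n$ and all $(\omega',\xi)$ in a fixed neighbourhood of $(\omega_0,\xi_0)$.
All $O(\cdot)$ bounds are uniform over this range.

\paragraph*{Step 1: the rates in (a).}
Change variables by $\omega=\omega'+w/\sqrt n$, and set
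\[
\zeta(w)=\sqrt n\,z=\xi-\sqrt n\bigl(\mu(\omega'+w/\sqrt n)-\mu(\omega')\bigr).
\]
We have $\zeta(0)=\xi$ and $\partial\zeta/\partial w=-B(\omega)$, and the second derivatives of $\zeta$ are $O(1/\sqrt n)$.
Hence $\zeta\to\xi_0-B_0w$ in $C^2$ on bounded sets, and likewise $(\omega,y)\to(\omega_0,y_0)$.
Comparing with \eqref{Fdef}, we see that
\[
\hat\ell=-\tfrac12\zeta^TS\zeta+b\longrightarrow F(w,\nu)\qquad\text{in $C^2$ near }(w_0,\nu_0).
\]
The function $r_n$ and its first two derivatives in $(w,\nu)$ are $O(1/n)$, so $\ell$ has the same limit.

By Lemma~\ref{L:Concave}, there is a ball $W$ about $(w_0,\nu_0)$ in which $\ell$ and $\hat\ell$ eventually have unique critical points $(w_*,\nu_*)$ and $(\hat w,\hat\nu)$, and these are their maximisers on $W$.
By \eqref{Stability},
\[
\kappa\abs{(\hat w,\hat\nu)-(w_*,\nu_*)}\le\abs{\nabla_{w,\nu}\,r_n(\hat w,\hat\nu)}=O(1/n).
\]
Since $\hat\omega-\omega_*=(\hat w-w_*)/\sqrt n$, these are the bounds in (a).

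\paragraph*{Step 2: uniqueness in a fixed neighbourhood.}
We argue for $\ell$; the same argument applies to $\hat\ell$, with the same balls.
Regard $\nu$ as an index, and let it tend to $\nu_0$.
As a function of $w$, $\ell$ converges in $C^2$ to $F(\,\cdot\,,\nu_0)$, which has a non-degenerate maximum at $w_0$.
As a function of $\omega$, $\ell/n$ converges in $C^2$ to $\Lambda((\,\cdot\,,\nu_0),y_0)$.
By \eqref{Quadratic}, this has a non-degenerate maximum at $\omega_0$, with Hessian $-B_0^TA(\theta_0)^{-1}B_0$.

Apply Lemma~\ref{L:Concave} to both limits.
We obtain fixed balls $W_1,U_1,U_2$ about $w_0,\omega_0,\nu_0$, with $W_1\times U_2\subset W$, such that eventually, for every $\nu\in U_2$:
\begin{enumerate}
\item[(i)] $\ell(\,\cdot\,,\nu)$ has a critical point with $w\in W_1$;
\item[(ii)] $\ell(\,\cdot\,,\nu)/n$ has exactly one critical point with $\omega\in U_1$, is maximised over $U_1$ there, and satisfies \eqref{Stability} on $U_1$ with a fixed constant.
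\end{enumerate}
Eventually $\omega'+W_1/\sqrt n\subset U_1$, so the points in (i) and (ii) coincide.

Put $U=U_1\times U_2$.
Every critical point of $\ell$ in $U$ now has $(w,\nu)\in W$, and so is the point found in Step~1.
That point tends to $\theta_0$, so it does eventually lie in $U$.
It maximises $\ell$ on $U$ because, for each $\nu\in U_2$, the maximum over $U_1$ is attained with $(w,\nu)\in W$.
This proves (a).

\paragraph*{Step 3: the improved rate in (b).}
Differentiating the two matrix inverses and using \eqref{Orth} gives
\begin{equation}\label{GLS}
\frac{\partial}{\partial\nu_j}\bigl(NB^TA^{-1}\bigr)=-NB^TA^{-1}\frac{\partial A}{\partial\nu_j}J=0.
\end{equation}
Fix $\omega=\hat\omega$.
Then $z=\zeta(\hat w)/\sqrt n=O(1/\sqrt n)$, and $z$ does not depend on $\nu$.
For $\nu\in U_2$, define $\Psi(\nu)=\frac1nN\nabla_\omega\hat\ell(\hat\omega,\nu)$, with $N$ also evaluated at $(\hat\omega,\nu)$.
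By \eqref{Decomp} and \eqref{Quadratic},
\[
\Psi(\nu)=NB^TSz-\frac12N\Bigl(z^T\frac{\partial S}{\partial\omega_i}z\Bigr)_{i=1}^{p_1}+\frac1nN\nabla_\omega b.
\]
The matrix $\partial(NB^TS)/\partial\nu_j$ has bounded derivatives in $y$, and by \eqref{GLS} it vanishes at $y=\mu(\hat\omega)$.
It is therefore $O(\abs{z})$.
So the $\nu$-derivatives of the three terms are $O(\abs{z}^2)$, $O(\abs{z}^2)$ and $O(1/n)$, all of which are $O(1/n)$.

Since $\Psi(\hat\nu)=0$ and $\abs{\hat\nu-\nu_*}=O(1/n)$, we obtain $\Psi(\nu_*)=O(1/n^2)$.
Consequently
\[
\tfrac1n\nabla_\omega\ell(\hat\omega,\nu_*)=N^{-1}\Psi(\nu_*)+\tfrac1n\nabla_\omega r_n(\hat\omega,\nu_*)=O(1/n^2).
\]
For $\nu=\nu_*$, the critical point in (ii) is $\omega_*$.
Hence \eqref{Stability} with $u=\hat\omega$ gives $\abs{\hat\omega-\omega_*}=O(1/n^2)$.
\qed

\section{Conclusion}\label{s:Conclusion}

All of the rates come from one estimate: the true and saddlepoint log-likelihoods differ by $O(1/n)$ in $C^2$.
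Under full identifiability the log-likelihood has curvature of order $n$, so its maximiser moves by $O(1/n^2)$.
Under partial identifiability the curvature is of order $1$ in the coordinates $(\sqrt n\,\omega,\nu)$, which gives $O(1/n^{3/2})$ and $O(1/n)$.
The weaker rate for $\omega$ arises because the error in $\nu$ changes the least squares weights used to estimate $\omega$.
Condition \eqref{Orth} removes this effect and restores the rate $O(1/n^2)$.

\appendix

\section{Proof of Lemma~\ref{L:Smooth}}\label{a:Smooth}

For (a), let $(s,\theta)$ range over a compact subset of $\interior\mathcal S$.
Represent $M_0(\,\cdot\,;\theta)$ by Cauchy's integral formula on a polydisc centred at $s+\ii\phi$, whose radius can be taken independent of $s,\phi,\theta$.
By the continuity assumed in \eqref{Growth}, we may differentiate under the integral sign, in any order.
Up to two $\theta$-derivatives fall on $M_0$, and any number of other derivatives fall on the Cauchy kernel.
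The results are continuous, and the bound in \eqref{Growth} on a slightly larger compact set gives their polynomial growth.

For (b), suppose that $v\cdot Y_\theta$ were almost surely constant for some $v\ne0$.
Then $\abs{M_0(s+\ii tv;\theta)}=M_0(s;\theta)$ for all real $t$, which both \eqref{Decay} and \eqref{Lattice} exclude.
Since $K_0''$ is the covariance matrix of a law equivalent to that of $Y_\theta$, it is positive definite, and $K_0(\,\cdot\,;\theta)$ is strictly convex.
By (a), $K_0$, $K_0'$ and $K_0''$ are $C^2$ on $\interior\mathcal S$.
Thus $(s,\theta)\mapsto(\theta,K_0'(s;\theta))$ is an injective $C^2$ map with invertible derivative.
By the inverse function theorem, its image $\mathcal Y^o$ is open and $\hat s$ is $C^2$.
Hence $\Lambda$ and $\Sigma$ are $C^2$ as well.
\qed

\section{Proof of Theorem~\ref{T:Integer}}\label{a:Integer}

Redefine $f$ to be zero outside the cube $[-\pi,\pi]^d$.
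Then \eqref{Inversion} holds for $x\in\Z^d$ by inversion of Fourier series, and we take it as the definition of $L$ for other $x$.
The cube contains the unit ball, so \eqref{Orders} is unaffected.

It remains to check $\abs{f}\le\rho$ in \eqref{Envelope}.
On the cube minus the origin, $(1-\abs{f})/\abs{\phi}^2$ has a positive lower bound, uniformly over $Q$.
Near the origin this follows from $\abs{f}\le g+O(\abs{\phi}^3)$, and elsewhere from \eqref{Lattice} and compactness.
So for small $c$ we have $\abs{f}\le1-c^2\abs{\phi}^2\le e^{-c^2\abs{\phi}^2}\le\rho$ on the cube, while $f=0$ outside it.
Section~\ref{s:Proofs} uses \eqref{Decay} nowhere else, and so applies without further change.
\qed

\end{document}
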